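\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\on}{\operatorname}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\oBun}{\overline{\on{Bun}}{}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\IC}{\on{IC}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Disc}{\on{Disc}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\BG}{\mathbb G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bO}{\mathbf O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
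\newcommand{\CW}{\mathcal W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\oY}{\overline Y{}}
\newcommand{\tY}{\widetilde Y{}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fr}{\mathfrak r}
\newcommand{\pos}{\Lambda_{\on{pos}}}

\begin{document}
\title[Eisenstein conjecture in super type]{An Eisenstein conjecture for multiple Dirichlet series of super type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize Sawin's multiple Dirichlet series of types $\mathfrak{gl}(M|N)$, $\mathfrak{osp}(2k|2l)$, $D(2,1;\alpha)$, $F(4)$, and of the sporadic types $\fg(2,6)$, $\fg(4,6)$, $\fg(8,6)$, $\mathfrak{el}(5;5)$, as periods of metaplectic Eisenstein series over $\Fq(t)$. The two sides are compared on the zastava of a spherical variety.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Eisenstein conjecture}
A Weyl group multiple Dirichlet series has coefficients built from Gauss sums, and its functional equations form a Weyl group. The Eisenstein conjecture of Brubaker, Bump and Friedberg explains the origin of these series: each one is a Whittaker coefficient of a Borel Eisenstein series on a metaplectic group. See \cite{BBF} for type $A$, \cite{Mc,PP} for the local factors in all types, and \cite{Ch} for the global statement.

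\subsection{Series of super type}\label{sawin}
Sawin \cite{Saw} defined a much larger family. Let $q\equiv1\pmod 4$, and let $\eta$ be the quadratic character of $\Fq^\times$. Fix a finite ordered set $I$ and characters $\chi_{ij}=\chi_{ji}$ of $\Fq^\times$, trivial on $-1$. For $d\in\mathbb N^I$ let $\BA^d$ be the space of tuples $f=(f_i)$ of monic polynomials of degrees $d_i$. On the open set $\mathring\BA^d$ where $\prod f_i$ is squarefree,
\begin{equation}\label{generic}
f\longmapsto\prod_i\chi_{ii}(\Disc f_i)\prod_{i<j}\chi_{ij}(\on{Result}(f_i,f_j))
\end{equation}
is the trace function of a rank one local system. Let $a(f)$ be the trace function of its intermediate extension to $\BA^d$, normalized to agree with \eqref{generic} on $\mathring\BA^d$. The series is
\[Z(x)=\sum_f a(f)\prod_i x_i^{\deg f_i}.\]

Its \emph{diagram} has vertices labelled $\eta\chi_{ii}$ and edges labelled $\chi_{ij}$. We read the labels as roots of unity, so that $\eta$ becomes $-1$. Sawin and Whitehead \cite{SWh} related the functional equations of $Z$ to the Weyl groupoid of the Nichols algebra with this diagram. The diagrams with finite root system were classified by Heckenberger \cite{He}. Those of Cartan type give the Weyl group series. The list also contains families attached to Lie superalgebras, and sporadic diagrams that exist only at special roots of unity; we use the names of \cite{AA}.

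The Eisenstein conjecture says nothing about these other series, since their Weyl groupoids do not come from reductive groups. The problem is to find automorphic forms that produce them. We know of answers only in low rank, such as Mellin transforms and Rankin--Selberg convolutions of Kubota's Eisenstein series (cf.\ \c{}\cite{FHL,Di}).

\subsection{What is proved here?}
We keep the Borel Eisenstein series and change the period. The maximal unipotent subgroup is replaced by a spherical subgroup $R=HU\subset G$ over which the cover splits. Here $H$ is reductive, and $U$ is unipotent with a character $\psi$. In the following table $G$ is given up to its center.

\begin{center}\small
\begin{tabular}{llll}
$G$&$H$&degree of the cover&type of $Z$\\ \hline
$GL_M\times GL_N$, $M<N$&$GL_M$&arbitrary&$\mathfrak{gl}(M|N)$\\
$SO_{2k}\times SO_{2l+1}$&the smaller factor&arbitrary&$\mathfrak{osp}(2k|2l)$\\
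$A_1\times A_1\times A_1$&$PGL_2$&arbitrary&$D(2,1;\alpha)$\\
$C_3\times A_1$&$PGL_2$&arbitrary&$F(4)$\\
$A_5$&$PGL_2$&$3$&$\fg(2,6)$\\
$D_6$&$PGL_2$&$3$&$\fg(4,6)$\\
$E_7$&$PGL_2$&$3$&$\fg(8,6)$\\
$C_5$&$PGL_2$&$5$&$\mathfrak{el}(5;5)$
\end{tabular}
\end{center}
A few degenerate small degrees are excluded in the first four rows, and $\Fq$ must contain enough roots of unity; see \S\ref{examples}. Let $K=\Fq(t)$, with adeles $\mathbf A$. Let $\overline E(g;x)$ be the normalized Borel Eisenstein series on the cover, defined in \S\ref{eis}.

\begin{thm}\label{intro thm}
For every row of the table,
\[\int_{R(K)\backslash R(\mathbf A)}\overline E(r;x)\,\psi(r)\,dr=Z\big((c_ix_i)_{i\in I}\big),\]
where each $c_i$ is a root of unity or a root of unity times a Gauss sum. Every coefficient of the power series on the left is a finite sum.
\end{thm}

In particular, the series of type $\fg(2,6)$ is the Ginzburg--Rallis period of an Eisenstein series on the cubic cover of $GL_6$. Theorem~\ref{intro thm} follows from an isomorphism of sheaves (Theorem~\ref{main}), valid for all data satisfying five explicit hypotheses. That isomorphism computes every individual $a(f)$, and in particular the local factors of $Z$.

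\subsection{Plan of the proof}
The main idea comes from the proof of the Gaiotto conjecture for $GL(N-1|N)$ by Braverman, Finkelberg and Travkin \cite{BFT}. They take a determinant twist that cancels on a spherical subgroup, and push a twisted sheaf forward from the Sakellaridis--Wang zastava \cite{SW} to a space of colored divisors. The top cohomology of the fibers vanishes, because the twist has nontrivial monodromy at their boundary. Hence the pushforward is irreducible.

In our setting the weighted point count of the zastava is the period, and the irreducible sheaf is Sawin's. However, \cite{BFT} needs a twist of infinite order, both for the monodromy and for cleanness along Drinfeld's compactification. Characters of $\Fq^\times$ have finite order, and the sporadic diagrams cannot be deformed. We make two changes.

First, we keep the Drinfeld boundary. It accounts for the normalization of the Eisenstein series, and a soft bound on its contribution is enough (\S\ref{smooth}).

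Second, we replace the dimension count on the fibers by an induction through Levi subgroups of semisimple rank one (\S\ref{fibers}). The monodromy argument is then needed only next to the simple weights. The induction also handles the character $\psi$, and it gives vanishing one degree below the top, which a dimension count cannot see.

\subsection{}
Some remarks on earlier work and on the scope of the result are needed. For generic twists the first four rows belong to the Gaiotto conjectures; see \cite{BFT,TY1,FTY,TY2}, and \cite{Po} for irreducible objects at roots of unity. For maximal unipotent $R$, the vanishing of \S\ref{fibers} is the subtop cohomology property studied in \cite{Ga,Ly2,GL}. Reduction to rank one is the method of \cite{Sa,SW} in the untwisted case. The untwisted periods in the last five rows are computed in \cite{WZ}. We have not seen the last four rows related to Nichols algebras before.

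We do not treat number fields, the types $\mathfrak{osp}(2k+1|2l)$ and $G(3)$, or the remaining sporadic types. From each Weyl groupoid we realize the diagram described in \S\ref{examples}. Type $\mathfrak{gl}(N|N)$ is obtained from $\mathfrak{gl}(N|N+1)$ by setting a variable to zero.

\section{Spherical pairs and their diagrams}

\subsection{Colors}\label{colors}
Let $G\supset B\supset T$ be a split reductive group over $\Fq$ with a Borel subgroup and a maximal torus. Let $N$ be the unipotent radical of $B$, and $\Lambda=X_*(T)$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the minimal parabolic and $M_\alpha$ its Levi quotient. Let $x_{-\alpha}\colon\BG_a\to U_{-\alpha}$ be the negative root subgroup.

Fix a parabolic $LU$ containing the opposite Borel subgroup, with Levi $L\supset T$. Fix a connected reductive $H\subset L$, put $R=HU$, and fix a homomorphism $\psi\colon R\to\BG_a$. Put $R_\alpha=R\cap P_\alpha$. We call $\alpha$ \emph{toric} if it is a root of $L$, and \emph{unipotent} otherwise. We assume:
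\begin{itemize}
\item[(H1)] Multiplication $H\times(B\cap L)\to L$ is an open embedding.
\item[(H2)] For toric $\alpha$ we have $R_\alpha\cong\BG_m$. For unipotent $\alpha$, the map $\psi$ is an isomorphism on $R_\alpha=U_{-\alpha}$.
\end{itemize}
Then $X=R\backslash G$, with base point $x_0$, has the open orbit $X^\circ=x_0B\cong B$. The components $D_i$, $i\in I$, of $X\setminus X^\circ$ are the \emph{colors}. The valuation $\nu_i\in\Lambda$ sends a character $\xi$ to the order along $D_i$ of the function $x_0b\mapsto\xi(b)$.

Every color meets some $X^\circ P_\alpha$, and $X^\circ P_\alpha/B=R_\alpha\backslash\BP^1$. This gives the following standard description (cf.\ \cite{Sa,SW}). A toric $\alpha$ gives two colors, called \emph{odd}. Their valuations satisfy
\[\nu_\alpha^++\nu_\alpha^-=\alpha^\vee,\qquad\langle\alpha,\nu_\alpha^\pm\rangle=1,\]
and each is conjugate in $G$ to a generator of $X_*(R_\alpha)$. A unipotent $\alpha$ gives one color, called \emph{even}, with valuation $\alpha^\vee$. Put $\pos=\sum\mathbb N\nu_i$, and assume:
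\begin{itemize}
\item[(H3)] The $\nu_i$ form a basis of $\Lambda$. For every nonzero $\nu\in\pos$ there is a simple root $\alpha$ with $\langle\alpha,\nu\rangle>0$.
\end{itemize}
We identify $\pos$ with $\mathbb N^I$. Let $\nu\mapsto|\nu|$ be the linear function equal to $1$ on odd and to $2$ on even $\nu_i$. Then $|\alpha^\vee|=2$ for all simple $\alpha$.

The dual basis $(\xi_i)$ gives regular functions $F_i$ on $X$ with divisor $D_i$ and $F_i(x_0b)=\xi_i(b)$. Choose a finitely generated $G$-stable subalgebra of $\Fq[X]$ which contains the $F_i$ and becomes $\Fq[X^\circ]$ after inverting them. Its spectrum $\overline X$ contains $X$ as an open subset, and $X^\circ=\{\prod F_i\ne0\}$ in $\overline X$.

\subsection{The twist}
Let $\CV$ be a virtual representation of $G$. Summing over its weights with multiplicity, put
\[\kappa(y,y')=\sum_\xi\langle\xi,y\rangle\langle\xi,y'\rangle,\qquad\kappa_\alpha=\tfrac12\kappa(\alpha^\vee,\alpha^\vee).\]
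Thus $\kappa(\alpha^\vee,y)=\kappa_\alpha\langle\alpha,y\rangle$. Let $\chi$ be a character of $\Fq^\times$ of order $n$ with $\chi(-1)=1$. We assume:
\begin{itemize}
\item[(H4)] $\CV|_H=n\CV'+m\cdot\mathbf 1$ for some virtual representation $\CV'$ of $H$ and some $m\in\mathbb Z$.
\item[(H5)] $\chi^{k\kappa_\alpha}\ne1$ for all simple $\alpha$ and $1\le k\le\max_i\max(1,-\langle\alpha,\nu_i\rangle)$.
\end{itemize}
By (H4), $n$ divides $\kappa(\nu_i,\nu_i)$ for odd $i$. To these data we attach the characters
\begin{equation}\label{diagram}
\chi_{ij}=\chi^{\kappa(\nu_i,\nu_j)}\ \ (i\ne j),\qquad
\chi_{ii}=\begin{cases}1,&i\text{ odd},\\ \eta\chi^{\kappa_\alpha},&\nu_i=\alpha^\vee\text{ even}.\end{cases}
\end{equation}
From now on $a(f)$ and $Z(x)$ refer to these characters.

\subsection{Examples}\label{examples}
(a) Let $G\subset GL_M\times GL_N$, $0<M<N$, consist of the pairs with equal determinants. Let $(R,\psi)$ be the Bessel subgroup. So $L$ has blocks $GL_M\times GL_{M+1}$ and otherwise blocks $GL_1$, and $H=GL_M$ is diagonal. The colors of $H\backslash L$ are the simple roots of the mixed Borel subalgebra of $\mathfrak{gl}(M|M+1)$ \cite[\S\S2--3]{BFT}. Hence the $\nu_i$ are the simple roots of $\mathfrak{gl}(M|N)$ for an ordering $\varepsilon\cdots\varepsilon\delta\varepsilon\delta\cdots\delta\varepsilon\cdots\varepsilon$.

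To check (H3), take a linear form that decreases along this ordering and sums to zero on the $\varepsilon$'s and on the $\delta$'s. It is positive on the $\nu_i$, and it is a nonnegative combination of simple roots of $G$. Let $\CV$ be the difference of the two standard representations. Any $\chi\ne1$ with $\chi(-1)=1$ is allowed.

(b) Let $G$ be the double cover of $SO_{2k}\times SO_{2l+1}$ whose cocharacters have even coordinate sum. Let $(R,\psi)$ be the Bessel subgroup, and let $\CV$ again be the difference of the standard representations. The $\nu_i$ are simple roots of $\mathfrak{osp}(2k|2l)$; cf.\ \cite{BFT2}. They are positive on $2\rho$, which gives (H3). For (H5) it suffices that $\chi^4\ne1$.

(c) For the other rows choose three orthogonal simple roots $\beta_1,\beta_2,\beta_3$. In Bourbaki's numbering these are all the simple roots for $A_1^3$; the roots $1,3$ and the root of $A_1$ for $C_3\times A_1$; the roots $1,3,5$ for $A_5$, $D_6$, $C_5$; and the roots $2,5,7$ for $E_7$. Every other simple root is adjacent to none or to two of them. Let $\Lambda$ be generated by the coroots and $\gamma=\frac12\sum\beta_j^\vee$. Let $L$ have simple roots $\beta_1,\beta_2,\beta_3$.

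Let $H=PGL_2\subset L$ be a diagonal subgroup for which $B$ defines three distinct points of $\BP^1$. It acts simply transitively on such triples, and two points have stabilizer $\BG_m$. Each constituent of $U/[U,U]$ is, as an $H$-module, trivial or a tensor product of two standard representations of $SL_2$. Let $\psi$ be the sum of nonzero invariant functionals on them. Then (H1) and (H2) hold. The odd colors are the three diagonals in $(\BP^1)^3$, with valuations $\nu_j=\gamma-\beta_j^\vee$. Together with the remaining simple coroots they form a basis of $\Lambda$, and $\langle2\rho,\nu\rangle=|\nu|$. This gives (H3).

Under (H4), for $\{i,j,k\}=\{1,2,3\}$,
\[\kappa(\nu_i,\nu_j)=\kappa_{\beta_k}-\kappa(\nu_k,\nu_k)\equiv\kappa_{\beta_k}\pmod n.\]
So the odd vertices form a triangle with edge labels $\chi^{\kappa_{\beta_k}}$. A simple root $\alpha$ adjacent to $\beta_i$ and $\beta_j$ gives a vertex $\chi^{\kappa_\alpha}$, joined to $\nu_k$ by the edge $\chi^{-\kappa_\alpha}$. The remaining even vertices continue these tails.

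For $A_1^3$ take $\CV=\sum a_j\mathfrak{sl}_2^{(j)}$ with $n\mid a_1+a_2+a_3$ and $\chi^{4a_j}\ne1$. For $C_3\times A_1$ take $\CV=\mathfrak{sp}_6-6\,\mathfrak{sl}_2$, with $\chi^{16},\chi^{24}\ne1$. For the sporadic rows take:
\begin{center}
\begin{tabular}{lllll}
&$\CV$&$\CV|_H$ modulo $\mathbf 1$&$n$&$\kappa_\alpha$\\ \hline
$A_5$&$\Lambda^2(\on{std})$&$3\on{Ad}$&$3$&$4$\\
$D_6$&$\fg$&$15\on{Ad}$&$3$&$20$\\
$E_7$&$\fg$&$27\on{Ad}$&$27$&$36$\\
$C_5$&$\fg$&$15\on{Ad}$&$5$&$12$ (long), $24$ (short)
\end{tabular}
\end{center}
Then (H4) and (H5) hold, and $\zeta=\chi^{\kappa_\alpha}$, for $\alpha$ long, has order $3,3,3,5$.

To recognize these four diagrams, reflect at the vertex of the triangle without a tail. The first three become chains $\zeta,\zeta,-1,\zeta,\dots,\zeta$ of lengths $5,6,7$, with all edges $\zeta^{-1}$. The last becomes the chain $\zeta^2,\zeta^2,-1,\zeta,\zeta^2$, with edges $\zeta^{-2},\zeta^{-2},\zeta^{-1},\zeta^{-2}$. These are diagrams of types $\fg(2,6)$, $\fg(4,6)$, $\fg(8,6)$ and $\mathfrak{el}(5;5)$ in \cite{AA}. The names play no role in the proofs.

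\section{Zastava and Eisenstein series}

We use $\overline{\mathbb Q}_\ell$-sheaves. Geometric statements are made over $k=\overline{\mathbb F}_q$, and we write $\bF=k((t))\supset\bO=k[[t]]$. We write $\bF_\infty\supset\bO_\infty$ for the completions at $\infty\in\BP^1$.

\subsection{Stacks of bundles}
Every bundle on $\BP^1$ will carry a trivialization on the double point $2\infty$. This applies to $\Bun_G$, $\Bun_R$ and $\Bun_B$. Let $\Bun_B^\nu$ be the component where the induced $T$-bundle is isomorphic to $\CO(-\nu\cdot\infty)$. The coordinate $t$ and the trivialization at $\infty$ fix this isomorphism.

Let $\oBun_B^\nu$ be Drinfeld's compactification \cite{BG}, with no defect at $\infty$. We define it as the closure of $\Bun_B^\nu$ in the stack of Pl\"ucker data; see \cite[\S4.1]{ABBGM} if $[G,G]$ is not simply connected. A point consists of a \emph{defect} and a \emph{saturation}. The defect is a divisor on $\BA^1$ colored by simple coroots, of some degree $\theta$, and the saturation lies in $\Bun_B^{\nu-\theta}$. We have $\dim\Bun_B^\nu-\dim\Bun_B^{\nu-\theta}=|\theta|$.

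Let $\oBun_R$ classify $G$-bundles $\CE$ with a section $\sigma$ of $\overline X_\CE$ equal to $x_0$ on $2\infty$. It contains $\Bun_R$ as the open substack where $\sigma$ lands in $X_\CE$.

\subsection{Zastava}
Taking fiber products over $\Bun_G$, put
\[Y^\nu=\Bun_R\times_{\Bun_G}\Bun_B^\nu\ \subset\ \oY^\nu=\Bun_R\times_{\Bun_G}\oBun_B^\nu\ \overset{\jmath}{\hookrightarrow}\ \tY^\nu=\oBun_R\times_{\Bun_G}\oBun_B^\nu.\]
The two reductions are in general position at $\infty$. Evaluating $F_i$ gives monic polynomials $f_i$. So these spaces are empty unless $\nu\in\pos$, and they map to $\BA^\nu$. We write $\pi\colon\oY^\nu\to\BA^\nu$. Let $S^\nu=N(\bF)t^\nu\subset\Gr_G$ and $\sY^\nu=\Gr_R\cap S^\nu$. The next lemma is proved as in \cite[\S\S3--4]{SW}.

\begin{lem}\label{zastava}
\textup{(a)} The map $\tY^\nu\to\BA^\nu$ is proper. Over pairs of disjoint divisors, each of the three spaces is the product of the corresponding spaces for the two divisors.

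\textup{(b)} The fiber of $Y^\nu$ over the divisor $\nu\cdot0$ is $\sY^\nu$. The fiber of $\oY^\nu$ is $\bigsqcup_\theta\sY^{\nu-\theta}$, where $\theta$ runs over sums of simple coroots.

\textup{(c)} $Y^\nu$ is smooth of pure dimension $|\nu|$.
\end{lem}

\begin{proof}
Away from the zeros of $\prod f_i$ there is no defect, and the two reductions are in general position. Since $B$ acts freely on $X^\circ$, they trivialize the bundle there. So $\tY^\nu$ embeds in the Beilinson--Drinfeld Grassmannian over $\BA^\nu$. Its image is closed, being defined by the regularity of $\sigma$ and of the Pl\"ucker maps. This gives factorization and (b).

For properness it remains to bound the image. Near a zero of $\prod f_i$, a point has the form $ut^\mu$ with $u\in N(\bF)$, $x_0ut^\mu\in\overline X(\bO)$, and $\mu$ in a finite set. Coordinates on $N$ are regular functions on $\overline X$ divided by a fixed power of $\prod F_i$. So the poles of $u$ are bounded.

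The tangent complex of $Y^\nu$ is $R\Gamma$ of the cone of $\fr_\CE\oplus\fb_\CE\to\fg_\CE$, twisted by $-2\infty$. This map is generically bijective, so its cone is a torsion sheaf and $Y^\nu$ is smooth. Along a color in $X^\circ P_\alpha$, the determinant of the map vanishes to the same order as the vector field of $R_\alpha$ on $\BP^1$. That order is $1$ for $\BG_m$ and $2$ for $\BG_a$. So the torsion sheaf has length $|\nu|$.
\end{proof}

\subsection{Twisted sheaves}
Let $\CD$ be the line bundle on $\Bun_G$ with fibers
\[\det R\Gamma(\CV_\CE)^{-1}\otimes\det R\Gamma(\CV\otimes\CO).\]
We use the same letter for its pullbacks, and write $\CD^\times$ for the complement of the zero section. Isomorphisms of determinant lines are used only up to sign, which is harmless because $\chi(-1)=1$.

On $\Bun_B^\nu$, a $B$-stable filtration of $\CV$ expresses $\CD$ through the line bundles $\CO(-\langle\xi,\nu\rangle\infty)$. The monomials in $t$ then give a trivialization $e$. On $\Bun_R$, composition series and (H4) give $\CD\cong\CN^{\otimes n}$, where $\CN$ is the determinant line bundle of $\CV'$. Also, $\psi$ defines a map $\Bun_R\to H^1(\BP^1,\CO(-2\infty))=\BA^1$. On $\Gr_R$ this map is $r\mapsto\Res\psi(r)\,dt$. Fix a nontrivial additive character $\psi_0$ of $\Fq$.

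Let $\CW$ be the rank one local system on $\CD^\times|_{\Bun_R}$ with trace function
\[v\longmapsto\chi(v/\mathsf n^n)\,\psi_0(\psi(\CE)),\]
where $\mathsf n$ is any generator of $\CN_\CE$. Let $\IC^\nu$ be the intermediate extension, to $\CD^\times$ over $\oBun_B^\nu$, of the local system $v\mapsto\chi(e/v)$. We normalize it to lie in degree $0$ over $\Bun_B^\nu$. The monodromies of the two sheaves along $\CD^\times$ cancel. So their tensor product descends to a complex $\CK^\nu$ on $\oY^\nu$. Its restriction to $Y^\nu$ is the local system $\CL^\nu=e^*\CW$.

Determinant lines factorize. By the Vandermonde--Cauchy determinant, for disjoint divisors $f,f'$ we have
\[e_{ff'}=\pm\prod_{i,j}\on{Result}(f_i,f'_j)^{\kappa(\nu_i,\nu_j)}\,e_f\otimes e_{f'}.\]
Hence over such pairs
\begin{equation}\label{factor}
\CL^{\nu+\nu'}\cong(\CL^\nu\boxtimes\CL^{\nu'})\otimes\chi\Big(\prod_{i,j}\on{Result}(f_i,f'_j)^{\kappa(\nu_i,\nu_j)}\Big).
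\end{equation}
The last factor is a local system pulled back from the base. All these objects are equivariant under translations of $\BA^1$.

\subsection{Eisenstein series}\label{eis}
Functions on $\CD^\times(\Fq)$ that transform by $\chi^{-1}$ along the fibers are genuine automorphic functions on the metaplectic cover defined by $(\CV,\chi)$. They are unramified at the finite places and have level $2\infty$. Let $\overline E{}^\nu$ be the trace function of the $!$-pushforward of $\IC^\nu$ along $\oBun_B^\nu\to\Bun_G$, and put $\overline E=\sum_\nu\overline E{}^\nu x^\nu$. This is the normalized Eisenstein series of \cite{BG,Ly1}. At $\infty$, its inducing section is supported on the product of $B(\bF_\infty)$ and the level subgroup.

\begin{rem}
Summing over $\Bun_B^\nu$ alone gives the unnormalized series. Lysenko \cite{Ly1} computed the stalks of the twisted intersection complex for simple simply connected groups. They contribute the usual normalizing product of zeta functions over the positive roots. We will not use that computation.
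\end{rem}

The product $\overline E{}^\nu\cdot\on{tr}\CW$ is a function on $\Bun_R(\Fq)$. Give the level subgroup of $R(\mathbf A)$ volume one. Then the period in Theorem~\ref{intro thm} has $x^\nu$-coefficient
\begin{equation}\label{unfold}
\sum_{\CE\in\Bun_R(\Fq)}\frac{(\overline E{}^\nu\cdot\on{tr}\CW)(\CE)}{\#\on{Aut}\CE}=\sum_{y\in\oY^\nu(\Fq)}\on{tr}(\on{Fr},\CK^\nu_y).
\end{equation}
This is a finite sum, so no regularization is needed. Put $c_i=\sum_{y\in\sY^{\nu_i}(\Fq)}\on{tr}(\on{Fr},\CL^{\nu_i}_y)$.

\begin{thm}\label{main}
Assume \textup{(H1)--(H5)}, and let $\nu=\sum d_i\nu_i\in\pos$. Then $\pi_!\CK^\nu[|\nu|]$ is perverse, and it is the intermediate extension of a shifted rank one local system on $\mathring\BA^\nu$. Its trace function satisfies
\[\on{tr}(\on{Fr},(\pi_!\CK^\nu)_f)=a(f)\prod_ic_i^{d_i}\qquad\text{for all }f\in\BA^\nu(\Fq).\]
\end{thm}

\subsection{Smoothness}\label{smooth}
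If we trivialize the $B$-bundle on the whole formal disc at $\infty$, then $B(\bF_\infty)$ acts by regluing. Let $B^\flat\subset B(\bF_\infty)$ be the product of two groups: the first congruence subgroup of $T(\bO_\infty)$, and the conjugate of $N(\bO_\infty)$ by a high power of $2\rho^\vee(t)$. Let $\CM$ be the quotient by $B^\flat$ of the fully trivialized version of $\oBun_B^\nu$. It is a Drinfeld compactification of another degree.

The map $\oBun_B^\nu\to\CM$ is smooth. Since $B^\flat$ is pro-unipotent, $\CD$ and $e$ descend to $\CM$, and so does $\IC^\nu$. Only finitely many saturation degrees occur on $\tY^\nu$. We take $B^\flat$ so large that, for all these degrees,
\begin{equation}\label{large}
\on{Lie}B^\flat\to H^1(\fb_\CE(-2\infty))\quad\text{is surjective.}
\end{equation}
This can be checked on the graded pieces of $\fb$. For these degrees, each locus in $\CM$ with fixed defect is then the classifying stack of a connected unipotent group. Part (b) of the next lemma is a variant of Campbell's local acyclicity theorem \cite{Ca}.

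\begin{lem}\label{smoothness}
\textup{(a)} The map $\oY^\nu\to\CM$ is smooth.

\textup{(b)} The map $\tY^\nu\to\oBun_R\times\CM$ is smooth at every point whose saturation has strictly dominant degree.
\end{lem}

\begin{proof}
(a) The stack $\Bun_R\times\oBun_B^\nu$ is smooth over $\CM$. So it suffices to show that its fibers over $\CM$ are transversal to the diagonal of $\Bun_G\times\Bun_G$. This means that $H^1(\fr_\CE(-2\infty))\oplus\on{Lie}B^\flat$ surjects onto $H^1(\fg_\CE(-2\infty))$. That follows from \eqref{large}, because $\fr_\CE\oplus\fb_\CE\to\fg_\CE$ has torsion cokernel.

(b) At such a point $H^1((\fg/\fb)_\CE(-2\infty))=0$. By \eqref{large}, $\on{Lie}B^\flat$ alone surjects onto $H^1(\fg_\CE(-2\infty))$. So $\oBun_B^\nu\to\Bun_G\times\CM$ is smooth there. Now change the base to $\oBun_R$.
\end{proof}

\begin{cor}\label{boundary}
\textup{(a)} $\CK^\nu[|\nu|]$ is the intermediate extension of $\CL^\nu[|\nu|]$. In particular it satisfies \eqref{factor}.

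\textup{(b)} For $\theta\ne0$, the restriction of $\CK^\nu$ to the stratum $\sY^{\nu-\theta}$ of the central fiber is $\CL^{\nu-\theta}\otimes E_\theta$, where $E_\theta$ is a complex of vector spaces in degrees $\le|\theta|-2$.
\end{cor}

\begin{proof}
Part (a) follows from Lemmas~\ref{zastava}(c) and~\ref{smoothness}(a). The stratum $\sY^{\nu-\theta}$ maps to a single point of $\CM$, which gives the product form in (b). By translation equivariance, the stalks of $\IC^\nu$ are all isomorphic over the locus with defect $\theta\cdot z$, $z\in\BA^1$. This locus has codimension $|\theta|-1$. The support condition for an intermediate extension gives the bound.
\end{proof}

\section{Cohomology of the central fibers}\label{fibers}

Put $A^\nu=R\Gamma_c(\sY^\nu,\CL^\nu)$. For $\nu\in\pos$ define $s(0)=0$, $s(\nu_i)=1$, and $s(\nu)=2$ otherwise. This section proves the following estimate.

\subsection{The estimate}

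\begin{prop}\label{estimate}
The complex $A^\nu$ lies in degrees $\le|\nu|-s(\nu)$. The complex $A^{\nu_i}$ is one-dimensional, in degree $|\nu_i|-1$. The constant $c_i$ is a root of unity for odd $i$, and a root of unity times a Gauss sum for even $i$.
\end{prop}

\subsection{Orbits in rank one}
Fix a simple root $\alpha$ and put $M=M_\alpha$. Let $S_M^\nu\subset\Gr_M$ be the semi-infinite orbit through $t^\nu$. For $\mu\in\Lambda$ put
\[O_\mu=R_\alpha(\bF)t^\mu\subset\Gr_M,\qquad d=-\langle\alpha,\mu\rangle.\]

\begin{lem}\label{tree}
The stabilizers of $R_\alpha(\bF)$ on $\Gr_M$ are connected, and $O_\mu\cap S^\mu_M=\{t^\mu\}$ in both cases below.

\textup{(a)} Let $\alpha$ be unipotent. The orbits are the $O_\mu$, $\mu\in\Lambda$. The other nonempty intersections $O_\mu\cap S_M^\nu$ have $\nu=\mu+k\alpha^\vee$ with $k\ge1$. They consist of the points $x_{-\alpha}(u)t^\mu$ with $u\in t^{d-k}\bO^\times$ modulo $t^d\bO$.

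\textup{(b)} Let $\alpha$ be toric. The orbits are the $O_\mu$ with $d\ge0$. The other nonempty intersections are of two kinds. For $\nu=\mu+k\alpha^\vee$, $1\le k\le d$, they are irreducible of dimension $k$. For $\nu=\mu+d\alpha^\vee+m\nu_\alpha^\pm$, $m\ge1$, they have dimension $d$, and are single points if $d=0$.
\end{lem}

\begin{proof}
Part (a) is the Iwasawa decomposition in rank one.

For (b), view a point of $\Gr_M$ as a vertex of the tree of $PGL_2$ together with a class in $\pi_1(M)$. The torus $R_\alpha$ has an apartment through the base vertex $o$. The $t^\mu$ with $d\ge0$ lie on the ray from $o$ to the end fixed by $N(\bF)$, and this ray leaves the apartment at $o$. The group $R_\alpha(\bO)$ acts transitively on the vertices at distance $d$ from the apartment that project to $o$. The stabilizer is $1+t^d\bO$ for $d>0$ and $\bO^\times$ for $d=0$. The uniformizer translates the apartment by one step. This classifies the orbits.

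A vertex that projects to $o$ and leaves the ray $k$ steps before $t^\mu$ lies in $S_M^{\mu+k\alpha^\vee}$. Such vertices form an open subset of $\BA^k$. A vertex that projects to a point at distance $m\ge1$ from $o$ has $\langle\alpha,\nu\rangle=m+d$, and its class in $\pi_1(M)$ is that of $\mu+m\nu_\alpha^\pm$. This gives the second kind.
\end{proof}

In every case $\nu-\mu\in\pos$, and the intersection has dimension at most $|\nu-\mu|/2$. Equality holds only if $\nu-\mu\in\mathbb N\alpha^\vee$.

\subsection{Monodromy}
Let $\mathfrak q\colon\Gr_{P_\alpha}\to\Gr_M$ be the projection, so that $S^\nu=\mathfrak q^{-1}(S^\nu_M)$. A $P_\alpha$-stable filtration of $\CV$ identifies $\CD$ on $\Gr_{P_\alpha}$ with the pullback of $\CD$ from $\Gr_M$, compatibly with $e$. Let $\mathcal G$ be the $!$-pushforward along $\mathfrak q$ of $\CW$ restricted to $\Gr_R\cap\Gr_{P_\alpha}$. Let $C^\mu$ be the stalk of $e^*\mathcal G$ at $t^\mu$. It is the cohomology of a closed subvariety of $\sY^\mu$, so it vanishes unless $\mu\in\pos$. Also $C^0=\overline{\mathbb Q}_\ell$, since $\sY^0$ is a point.

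The determinant central extension of $R(\bF)$ acts on $\CD$. By (H4) it is the $n$-th multiple of the extension acting on $\CN$. Hence $R(\bF)$ acts on $\chi$-monodromic sheaves, and $\CW$ is equivariant against the character $\psi_0(\Res\psi\,dt)$. So $\mathcal G$ is equivariant in the same way under $R_\alpha(\bF)$.

The stabilizers are connected. Therefore, on $O_\mu$, either $\mathcal G$ vanishes or its cohomology sheaves are $H^j(C^\mu)\otimes\mathcal F_\mu$ for a monodromic local system $\mathcal F_\mu$ of rank one. If $\alpha$ is unipotent and $d<0$, then $\mathcal G|_{O_\mu}=0$. Indeed, the stabilizer of $t^\mu$ then contains $x_{-\alpha}(t^{-1}\bO)$, on which the character is nontrivial.

The following is the rank one form of the monodromy argument of \cite[\S3.7]{BFT}.

\begin{lem}\label{mono}
Let $k\ge1$, with $k\le d$ if $\alpha$ is toric. Then $O_\mu\cap S_M^{\mu+k\alpha^\vee}$ contains a punctured curve on which $e^*\mathcal F_\mu$ has local monodromy $\chi^{\pm k\kappa_\alpha}$.
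\end{lem}

\begin{proof}
Let $\Gamma\cong\BP^1$ be the closure of $\{x_{-\alpha}(c\,t^{d-k})t^\mu:c\in\BA^1\}$. It is a $T$-stable curve through $t^\mu$ and $t^{\mu+k\alpha^\vee}$. The $T$-weights of $\CD$ at these two points differ by $\kappa(k\alpha^\vee,\cdot)=k\kappa_\alpha\alpha$, and the tangent weights are $\pm\alpha$. So $\CD|_\Gamma$ has degree $\pm k\kappa_\alpha$.

We have $\Gamma\setminus\{t^\mu\}\subset S_M^{\mu+k\alpha^\vee}$, where $e$ has no zeros or poles. Hence $e$ has order $\pm k\kappa_\alpha$ at $t^\mu$. Finally, a neighborhood of $t^\mu$ in $\Gamma$ lies in $O_\mu$, so $\mathcal F_\mu$ is lisse over it. In the toric case this holds because $\Gamma\subset M(\bO)t^\mu$, in which $R_\alpha(\bO)t^\mu$ is open.
\end{proof}

\begin{lem}\label{piece}
Suppose that $d\ge0$, $C^\mu\ne0$, $\nu\ne\mu$, and $O_\mu\cap S_M^\nu\ne\emptyset$. Then $R\Gamma_c(O_\mu\cap S^\nu_M,e^*\mathcal F_\mu)$ lies in degrees $\le|\nu-\mu|-s(\nu)+s(\mu)$.
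\end{lem}

\begin{proof}
If $s(\mu)=2$, the bound on the dimension is enough.

Let $\mu=\nu_i$. We must show that the cohomology vanishes in degree $|\nu-\mu|$. By the dimension bound we may assume that $\nu=\mu+k\alpha^\vee$. The intersection is then irreducible of dimension $k$, so it suffices to show that the local system is nonconstant. For $k\le d$ this follows from Lemma~\ref{mono} and (H5).

If $k>d$, then $\alpha$ is unipotent. In the coordinates of Lemma~\ref{tree}(a) the intersection is $\BG_m\times\BA^{k-1}$. The local system is a Kummer sheaf in the leading coefficient of $u$, tensored with an Artin--Schreier sheaf in the coefficient of $t^{-1}$. So it is nonconstant.

Let $\mu=0$, so that $d=0$. For toric $\alpha$ the intersection is a point and $\nu=m\nu_\alpha^\pm$, so the bound holds. For unipotent $\alpha$ we use the description just given. If $k\ge2$, the coefficient of $t^{-1}$ is a coordinate on $\BA^{k-1}$, so the cohomology vanishes. If $k=1$, it is one-dimensional in degree $1$. By Lemma~\ref{mono} and (H5), its trace is a root of unity times the Gauss sum of a nontrivial character.
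\end{proof}

\subsection{Proof of Proposition~\ref{estimate}}
We argue by induction on $|\nu|$. Along with the bound on $A^\nu$, we prove that for every simple $\alpha$ with $\langle\alpha,\nu\rangle\le0$ the complex $C^\nu$ lies in degrees $\le|\nu|-s(\nu)$. The case $\nu=0$ is clear.

For any $\alpha$ we have $A^\nu=R\Gamma_c(S_M^\nu,e^*\mathcal G)$. Let $A'_\alpha$ be the compactly supported cohomology of the union of the $O_\mu\cap S_M^\nu$ with $\mu\ne\nu$. It is a finite extension of the complexes
\[H^j(C^\mu)[-j]\otimes R\Gamma_c(O_\mu\cap S_M^\nu,e^*\mathcal F_\mu),\]
where $\mu\in\pos$, $|\mu|<|\nu|$ and $\langle\alpha,\mu\rangle\le0$. By induction and Lemma~\ref{piece}, $A'_\alpha$ lies in degrees $\le|\nu|-s(\nu)$.

By (H3) there is an $\alpha$ with $\langle\alpha,\nu\rangle>0$, and for it $A^\nu=A'_\alpha$. Indeed, if $\alpha$ is toric then $\nu$ does not label an orbit, and if $\alpha$ is unipotent then $\mathcal G|_{O_\nu}=0$. This proves the bound on $A^\nu$.

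Now take any $\alpha$ with $\langle\alpha,\nu\rangle\le0$. The point $t^\nu$ is closed in $S_M^\nu$, so there is a triangle $A'_\alpha\to A^\nu\to C^\nu$. It gives the bound on $C^\nu$ and completes the induction.

Finally, let $\nu=\nu_i$, and let $\alpha$ be a root that gives the color $D_i$. Then only $\mu=0$ contributes. The last paragraph of the proof of Lemma~\ref{piece} computes $A^{\nu_i}$ and $c_i$.\hfill$\Box$

\section{Proof of the main theorem}

\subsection{Cleanness}
When $U\ne1$, the map $\pi$ need not be proper. We show that the missing boundary contributes nothing.

\begin{lem}\label{irrelevant}
Let $g\in G(\bF)$ satisfy $x_0g\in\overline X(\bO)\setminus X(\bO)$. Then there are $r\in R(\bF)$ and a unipotent simple root $\alpha$ such that $x_{-\alpha}(t^{-1}\bO)$ fixes $rg\in\Gr_G$.
\end{lem}

\begin{proof}
By the Iwasawa decomposition, the $R(\bF)$-orbit of $g$ in $\Gr_G$ contains points $ut^\mu$ with $u\in(N\cap L)(\bF)$. For each of them $\mu\in\pos$, because the $F_i$ are regular on $\overline X$. Choose one with $|\mu|$ minimal.

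If $\mu=0$, all the $F_i$ take unit values, so $x_0u\in X^\circ(\bO)$. This contradicts the hypothesis. So $\langle\alpha,\mu\rangle>0$ for some simple $\alpha$, by (H3).

If $\alpha$ were toric, Lemma~\ref{tree}(b) would let us decrease $|\mu|$ by an element of $R_\alpha(\bF)\subset H(\bF)$. So $\alpha$ is unipotent. Then $U_{-\alpha}$ commutes with $N\cap L$, and $x_{-\alpha}(t^{-1}\bO)$ fixes $t^\mu$.
\end{proof}

\begin{prop}\label{clean}
The map $\jmath_!\CK^\nu\to\jmath_*\CK^\nu$ is an isomorphism. Hence $\pi_!\CK^\nu=\pi_*\CK^\nu$.
\end{prop}

\begin{proof}
We first show that $\CW$ extends cleanly to $\oBun_R$, by the method of \cite{FGV}. Trivialize the bundles on the whole formal disc at $\infty$. Then $U(\bF_\infty)$ acts by regluing, and the action lifts to $\CD$. The sheaf $\CW$ is equivariant against $\psi_0(\pm\Res_\infty\psi\,dt)$, and hence so is its $*$-extension. It therefore suffices to find, in the stabilizer of each boundary point, a subgroup $\BG_a$ on which this residue is nonzero.

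Let $(\CE,\sigma)$ be a boundary point, with $\sigma(z)\notin X$. The generic $R$-bundle is trivial by Steinberg's theorem. By Lemma~\ref{irrelevant} and weak approximation for $R$, we can choose a trivialization of it and a unipotent $\alpha$ with the following property: $x_{-\alpha}(\phi)$ is a regular automorphism of $\CE$ near $z$ whenever $\phi$ has at most a simple pole at $z$.

Choose $\phi\in k(t)$ with a simple pole at $z$ and no other finite pole. Require it to vanish to high order at the other points of $\BA^1$ where the trivialization is singular. Then the $x_{-\alpha}(c\phi)$, $c\in\BG_a$, are automorphisms of $(\CE,\sigma)$ over $\BA^1$. After conjugation by an element of $R(\bF_\infty)$, which preserves $\psi$, their expansions at $\infty$ lie in the stabilizer. Since $\Res_\infty\phi\,dt=-\Res_z\phi\,dt\ne0$, this is the required subgroup.

Now let $y\in\tY^\nu$, and suppose first that its saturation has strictly dominant degree. Near $y$, the complex $\CK^\nu$ is the pullback of $\CW\boxtimes\IC^\nu$ along the smooth map of Lemma~\ref{smoothness}(b), up to a local system that extends over $\tY^\nu$. Smooth base change and the K\"unneth formula give the claim at $y$.

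For general $y$, let $\nu'$ be a large multiple of $2\rho^\vee$. Choose $y'\in Y^{\nu'}$ whose divisor is multiplicity free and disjoint from that of $y$. Such a point exists, because the $\sY^{\nu_i}$ are nonempty. The claim holds at $(y,y')\in\tY^{\nu+\nu'}$ by the previous case. By factorization it holds at $y$. The last assertion follows from Lemma~\ref{zastava}(a).
\end{proof}

\subsection{Intermediate extension}
Let $\overline A{}^\nu$ be the stalk of $\pi_!\CK^\nu$ at $\nu\cdot0$. By Corollary~\ref{boundary}, it is an extension of $A^\nu$ and the complexes $A^{\nu-\theta}\otimes E_\theta$ with $\theta\ne0$. By Proposition~\ref{estimate}, the latter lie in degrees
\[\le|\nu-\theta|+|\theta|-2=|\nu|-2.\]
So $\overline A{}^\nu$ lies in degrees $\le|\nu|-s(\nu)$.

Moreover, $\overline A{}^{\nu_i}=A^{\nu_i}$. For odd $i$ there are no boundary strata. For $\nu_i=\alpha^\vee$ the only one has $\theta=\alpha^\vee$. The locus with defect of degree $\alpha^\vee$ is a divisor in the smooth part of $\oBun_B^\nu$ \cite{BFGM}. The curve $\Gamma$ from the proof of Lemma~\ref{mono}, with $k=1$, and (H5) show that the monodromy around this divisor is nontrivial. So $E_{\alpha^\vee}=0$.

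Consider a divisor $\sum_{j=1}^m\mu_j\cdot z_j$ with distinct $z_j$ and nonzero $\mu_j$. It lies in a stratum of $\BA^\nu$ of dimension $m$. By factorization, the stalk of $\pi_!\CK^\nu[|\nu|]$ there is $\bigotimes_j\overline A{}^{\mu_j}[|\mu_j|]$. It lies in degrees $\le-m$, and in degrees $<-m$ unless the divisor belongs to $\mathring\BA^\nu$. On $\mathring\BA^\nu$ the complex is a rank one local system in degree $-m$, by \eqref{factor} and translation equivariance.

By Corollary~\ref{boundary}(a) and Proposition~\ref{clean}, the Verdier dual of $\pi_!\CK^\nu[|\nu|]$ is, up to a Tate twist, the same complex for $(\chi^{-1},\psi_0^{-1})$. So it satisfies the same strict support conditions. This proves the first assertion of Theorem~\ref{main}.

\subsection{The local system}
It remains to compare trace functions on $\mathring\BA^\nu$ over all finite extensions of $\Fq$. The argument is the same for each extension, so we give it over $\Fq$. We have
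\[\Disc(gg')=\Disc g\cdot\Disc g'\cdot\on{Result}(g,g')^2,\qquad\chi_{ii}^2=\chi^{\kappa(\nu_i,\nu_i)}.\]
By \eqref{factor}, the trace of $\pi_!\CK^\nu$ and the function \eqref{generic} therefore obey the same twisted multiplicativity. So we may assume that $f$ is a single irreducible polynomial, of color $i$ and degree $m$.

Let $z_1,\dots,z_m$ be its roots, and put $\Delta=\prod_{a<b}(z_a-z_b)$. By factorization, an $\Fq$-point of the fiber over $f$ is a point $y\in\sY^{\nu_i}(\mathbb F_{q^m})$ together with its conjugates. Let $h$ be the degree of the graded line $\CN_y$. Let $\mathsf n_a$ be conjugate generators of $\CN$ at the points $z_a$. Then $\mathsf n=\Delta^h\bigotimes_a\mathsf n_a$ is rational over $\Fq$, and
\[e_f/\mathsf n^n=\pm\Delta^{\kappa(\nu_i,\nu_i)-nh}\prod_a(e_{z_a}/\mathsf n_a^n).\]
Here $nh=\sum_\xi\langle\xi,\nu_i\rangle$.

Let $i$ be odd. Then $\nu_i$ is conjugate to a cocharacter $\gamma$ of $H$. The exponent of $\Delta$ is
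\[n\sum_{\xi'}\langle\xi',\gamma\rangle(\langle\xi',\gamma\rangle-1),\]
summed over the weights of $\CV'$, and it is divisible by $2n$. So this factor is killed by $\chi$. As $A^{\nu_i}$ is a line in degree $0$, the trace at $f$ is $c_i^m$.

Let $\nu_i=\alpha^\vee$ be even. Then $h=0$, and the factor is $(\Disc f)^{\kappa_\alpha}$. Now $A^{\nu_i}$ is a line in degree $1$, with Frobenius eigenvalue $-c_i$. So the trace at $f$ is
\[-(-c_i)^m\chi^{\kappa_\alpha}(\Disc f)=c_i^m\,(\eta\chi^{\kappa_\alpha})(\Disc f),\]
because $\eta(\Disc f)=(-1)^{m-1}$.

In both cases we obtain $c_i^m\chi_{ii}(\Disc f)$. So the local system is that of \eqref{generic}, up to the stated constant. Taking intermediate extensions proves Theorem~\ref{main}. Summing over $f$ and using \eqref{unfold} and \S\ref{examples} proves Theorem~\ref{intro thm}.\hfill$\Box$

\end{document}
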